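\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\proofblock}[1]{\par\medskip\noindent\textit{#1}\ }

\title{Signal-to-Noise Ratio Inference with Many Responses:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
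Hu, Li and Li (2025) proved normal limits for moment estimators of the
explained fraction in three multivariate high-dimensional linear models. We
give a short, self-contained proof of all four of their theorems. In each
model the error reduces to one Gaussian quadratic form, and what remains is
bounded by second moments. The argument needs no Wishart moment formulas,
second-order Poincar\'e inequality or Hanson--Wright inequality. It also
weakens the hypotheses: the three confidence-interval theorems hold whenever
the number of responses is of smaller order than the sample size, with no
further condition on the eigenvalues of the response covariances.
\end{abstract}

\section{Introduction}

Why is an estimated fraction of explained variation nearly normal when the
numbers of predictors and responses both grow with the sample size? The
regression coefficients cannot then be estimated well, and the responses may
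be strongly correlated. \citet{hu2025} showed that moment estimators
nevertheless give valid confidence intervals. Their proofs involve long moment
and concentration calculations. This note shows that most of those
calculations can be avoided.

With one response and fixed coefficients, the estimator and its normal limit
are due to \citet{dicker2014}. Closely related estimators have been analysed as
$U$-statistics \citep{verzelen2018,chen2024}, and rotational invariance of a
Gaussian design underlies the work of \citet{dicker2016} and
\citet{janson2017}. With random coefficients, \citet{ge2016} introduced the
multivariate trace estimator and computed its sampling variance.
\citet{hu2022} treated unequal noise variances for one response, estimating
their effect from a fourth moment.

The closest work is \citet{hu2025}, which contains the only proofs of the
multivariate theorems known to us. The models, estimators and variance
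formulas below are taken from that paper. It states four theorems without
singling one out, so we prove all four, with the same numbering. None of its
lemmas is assumed.

For fixed coefficients, the earlier proof computes Wishart moments through
order four and then applies the second-order Poincar\'e inequality of
\citet{chatterjee2009}. We instead rotate the $p$ predictors so that at most
$q$ of them carry signal, where $q$ is the number of responses. These few
predictors are handled by the decomposition of \citet{hoeffding1948}, whose
degenerate part is now negligible. The others are independent of the
responses and contribute a sum of chi-squared variables. The variance formula
can be read off from these two pieces.

For random coefficients, we condition on the design, as \citet{hu2025} do. We
follow one scalar statistic in place of the pair of variance components, so no
$2\times2$ covariance matrix has to be approximated. When the design is random,
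one bound for sums over pairs of observations shows that the estimator is well
defined and also produces the correction for unequal noise.

Two devices serve all three settings. First, the error in an estimated
covariance matrix is obtained by averaging a single-response bound over a
Gaussian direction. This replaces three separate matrix arguments. Second,
every error is compared with the actual variance of the statistic, and not
with the smallest value that variance can take. This is why the conditions on
the response eigenvalues can be dropped.

\subsection{Organization of the paper}

Sections~2--4 state the results for fixed effects, for random effects with a
fixed design, and for random effects with a random design. Section~5 compares
the two proofs. The Supplementary Material, which follows it, proves
everything.

\section{Fixed-effects inference}
\label{sec:fe}

\subsection{Model and estimation}

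Throughout, $Y=XB+E$, where $X$ is $n\times p$ and $Y$ is $n\times q$. The
rows of $X,Y,E$ are $x_i^\top,y_i^\top,e_i^\top$. Each model specifies a signal
covariance $\Sigma_b$ and a noise covariance $\Sigma_e$, and we write
\[
\Sigma_y=\Sigma_b+\Sigma_e,\quad
\rho^2=\frac{\tr\Sigma_b}q,\quad
\sigma^2=\frac{\tr\Sigma_e}q,\quad
\tau=\rho^2+\sigma^2,\quad r^2=\frac{\rho^2}{\tau}.
\]
Each model also specifies a symmetric $n\times n$ matrix $L$, computed from
$X$. The estimators are
\begin{equation}
\label{eq:est}
\hS_b=\frac{Y^\top LY}n,\quad
\hS_y=\frac{Y^\top Y}n,\quad
\hS_e=\hS_y-\hS_b,\quad
\hat\tau=\frac{\tr\hS_y}q,\quad
\hat r^2=\frac{\tr\hS_b}{\tr\hS_y}.
\end{equation}
In this section $B$ is deterministic. The vectors $x_i\sim\N(0,\Sigma_x)$ and
$e_i\sim\N(0,\Sigma_e)$ are all independent, $\Sigma_x$ is known and positive
definite, and
\[
\Sigma_b=B^\top\Sigma_xB,\qquad
L=\frac{X\Sigma_x^{-1}X^\top-pI_n}{n+1}.
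\]

\subsection{Standard errors and confidence intervals}

We use $\|\cdot\|$ for Euclidean and operator norms and $\|\cdot\|_F$ for the
Frobenius norm. Limits are taken as $n\to\infty$, and $c,C$ are positive
constants that may change from line to line. The standing assumption is
\begin{equation}
\label{eq:A}
q=o(n),\qquad \rho^2,\sigma^2\in[c,C].
\end{equation}
In every model the variance has the form
\begin{equation}
\label{eq:v}
\sigma_r^2=\frac{2v}{q^2\tau^2},\qquad
v=\alpha_2(r^2)\|\Sigma_b\|_F^2+2\alpha_1(r^2)\tr(\Sigma_b\Sigma_e)
+\alpha_0(r^2)\|\Sigma_e\|_F^2+r^4\kappa,
\end{equation}
where the $\alpha_j$ are known quadratic polynomials. Replacing
$(\Sigma_b,\Sigma_e,r^2,\tau,\kappa)$ by estimates gives $\hat v$ and
$\hat\sigma_r^2$. Until Section~\ref{sec:rd}, $\kappa=\hat\kappa=0$. For fixed
effects,
\[
\alpha_2(x)=(2-x)^2+\frac pn,\qquad
\alpha_1(x)=(1-x)^2+\frac pn,\qquad
\alpha_0(x)=x^2+\frac pn.
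\]

\begin{theorem}[Fixed effects]
\label{thm:1}
In the model of this section, assume \eqref{eq:A} and $p=O(n)$. Then
$\hat\sigma_r^2/\sigma_r^2\to_P1$ and
\begin{equation}
\label{eq:goal}
\frac{\sqrt n(\hat r^2-r^2)}{\hat\sigma_r}\Longrightarrow\N(0,1).
\end{equation}
\end{theorem}

The Wald interval with standard error $\hat\sigma_r/\sqrt n$ therefore has
asymptotically correct coverage.

\begin{remark}
Putting $x=s/(s+t)$ shows that the function $\mathcal V_{\mathrm{fe},n}$ of
\citet{hu2025} is \eqref{eq:v} multiplied by $n^2/(n+1)^2$, a factor that does
not affect the limit. Their Theorem~1 assumes in addition that
$\ell_nq/n\to0$, where $\ell_n=1\vee\|\Sigma_b\|\vee\|\Sigma_e\|$.
\end{remark}

\section{Fixed-design random-effects inference}
\label{sec:fd}

\subsection{Model and estimation}

Now $X\ne0$ is deterministic. The rows of $B$ are $\N(0,\Sigma_\beta/p)$, the
rows of $E$ are $\N(0,\Sigma_e)$, and all these rows are independent. The
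signal covariance is $\Sigma_b=\|X\|_F^2\Sigma_\beta/(np)$. The estimators
\eqref{eq:est} use
\begin{equation}
\label{eq:L}
H=\frac{nXX^\top}{\|X\|_F^2},\qquad
g_j=\frac{\tr H^j}n,\qquad
\delta=g_2-1=\frac{\|H-I_n\|_F^2}n,\qquad
L=\frac{H-I_n}{\delta}.
\end{equation}

\subsection{Standard errors and confidence intervals}

The polynomials in \eqref{eq:v} are
\begin{equation}
\label{eq:alpha}
\alpha_j(x)=n^{-1}\tr\{H^j(L-xI_n)^2\},\qquad j=0,1,2.
\end{equation}

\begin{theorem}[Random effects, fixed design]
\label{thm:2}
In the model of this section, assume \eqref{eq:A}, $\|H\|\le C$ and
$\delta\ge c$. Then $\hat\sigma_r^2/\sigma_r^2\to_P1$ and \eqref{eq:goal}
holds.
\end{theorem}

\begin{remark}
Since $L-xI_n=(H-g_2I_n)/\delta+(1-x)I_n$, expanding \eqref{eq:alpha} gives
\begin{gather*}
\alpha_0(x)=x^2+\frac1\delta,\qquad
\alpha_1(x)=(1-x)^2+\frac{g_3-g_2^2}{\delta^2},\\
\alpha_2(x)=g_2(1-x)^2+2(1-x)\frac{g_3-g_2^2}\delta
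+\frac{g_4-2g_2g_3+g_2^3}{\delta^2}.
\end{gather*}
So \eqref{eq:v} is exactly the function $\mathcal V_{\mathrm{re,h}}$ of
\citet{hu2025}. Their Theorem~2 also requires $p\asymp n$ and
$\ell_nq/n\to0$.
\end{remark}

\section{Random-design random-effects inference}
\label{sec:rd}

\subsection{Model, target, and point estimation}

Let $p\asymp n$ and $X=Z\Sigma^{1/2}$. The entries of $Z$ are i.i.d.\ with mean
zero, variance one and uniformly bounded sub-Gaussian norm, and
$0<\|\Sigma\|\le C\tr(\Sigma)/p$. The matrix $B$ is as in
Section~\ref{sec:fd}, and $e_i\sim\N(0,\Sigma_i)$, with $X,B,e_1,\ldots,e_n$
independent. Put
\[
\Sigma_b=\frac{\tr\Sigma}p\,\Sigma_\beta,\qquad
\Sigma_e=\frac1n\sum_i\Sigma_i,\qquad
\kappa=\frac1n\sum_i\|\Sigma_i-\Sigma_e\|_F^2.
\]
We keep \eqref{eq:L} and \eqref{eq:alpha}, setting $H=I_n$ if $X=0$ and $L=0$
if $\delta=0$. These events have probability tending to zero.

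\subsection{General heterogeneity: normal approximation}

With this $\kappa$, the quantity $\sigma_r^2$ in \eqref{eq:v} is the oracle
variance $\sigma^2_{r,\mathrm{re}}$ of \citet{hu2025}.

\begin{theorem}[Random design, oracle variance]
\label{thm:3}
In the model of this section, assume \eqref{eq:A} and
$\max_i\|\Sigma_i\|^2=o(nq)$. Then
$\sqrt n(\hat r^2-r^2)/\sigma_r\Longrightarrow\N(0,1)$.
\end{theorem}

\begin{remark}
With $\ell_n=1\vee\|\Sigma_b\|\vee\max_i\|\Sigma_i\|$, Theorem~3 of
\citet{hu2025} assumes $\ell_n\sqrt{q/n}\to0$ and
$\ell_n^2\sqrt{\log p/n}\to0$. The first condition alone gives $q=o(n)$ and
$\max_i\|\Sigma_i\|^2=o(nq)$.
\end{remark}

\subsection{Scalar heterogeneity: confidence intervals}

Suppose that
\begin{equation}
\label{eq:scalar}
\Sigma_i=\nu_i\Sigma_e,\qquad 0\le\nu_i\le C,\qquad n^{-1}\textstyle\sum_i\nu_i=1.
\end{equation}
Then $\kappa=\eta\|\Sigma_e\|_F^2$, where $\eta=n^{-1}\sum_i(\nu_i-1)^2$. On
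symmetric $q\times q$ matrices define the inner product
\[
\langle A,A'\rangle_\circ=2\tr(AA')+\tr A\,\tr A',
\]
with norm $\|\cdot\|_\circ$. Let $\hat m=n^{-1}\sum_i\|y_i\|^4$ and
$b=n^{-1}\sum_iH_{ii}^2$. In this notation the estimators of \citet{hu2025} are
\begin{equation}
\label{eq:eta}
\hat\eta=\frac{\hat m-b\|\hS_b\|_\circ^2-2\langle\hS_b,\hS_e\rangle_\circ}
{\|\hS_e\|_\circ^2}-1,\qquad
\hat\kappa=\max(\hat\eta,0)\,\|\hS_e\|_F^2.
\end{equation}

\begin{theorem}[Random design, estimated variance]
\label{thm:4}
In the model of this section, assume \eqref{eq:A} and \eqref{eq:scalar}. Then
$\hat\sigma_r^2/\sigma_r^2\to_P1$ and \eqref{eq:goal} holds.
\end{theorem}

\begin{remark}
Theorem~4 of \citet{hu2025} requires the two growth conditions above and also
$\ell_n^3\sqrt{(q+4\log p)/n}\to0$. For equicorrelated responses with a fixed
positive correlation, $\ell_n\asymp q$, so this forces $q=o(n^{1/7})$. Here
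$q=o(n)$ is enough.
\end{remark}

\section{Discussion}

The proof below omits the Wishart identities, the exact covariance of the
variance components, the Hessian bounds, and the net arguments for the
covariance estimates used by \citet{hu2025}. It keeps several of their ideas,
each proved again where it is needed. These are an exact identity for the
ratio, the Berry--Esseen treatment of a conditionally Gaussian quadratic form,
an exchangeability bound for diagonal entries, the independence of disjoint
pairs of rows, and the Poincar\'e bound for $\hat m$. The three outside results
we use are stated in Section~\ref{sec:tools}, and their proof uses all three as
well.

Sub-Gaussianity enters Theorems~\ref{thm:3} and~\ref{thm:4} only through the
bounds $\E Z_{11}^4\le C$ and $\|Z\|=O_P(\sqrt n)$. For i.i.d.\ standardized
entries, \citet{latala2005} gives
$\E\|Z\|\le C\{\sqrt n+\sqrt p+(np\,\E Z_{11}^4)^{1/4}\}$. Both theorems
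therefore remain true under a bounded fourth moment. We do not claim that
$q=o(n)$ is necessary, and the endpoints $r^2=0$ and $r^2=1$ remain outside the
theory.

\bigskip
\begin{center}
{\Large\bfseries Supplementary Material}
\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHsection}{supp.\arabic{section}}
\renewcommand{\theHequation}{supp.\arabic{equation}}

\noindent
Section~S1 reduces the theorems to a normal limit for one statistic and an
error bound for the covariance estimates. Sections~S2--S4 verify these in the
three models.

\section{Preliminaries}

\subsection{Ratio identity and studentization}

As in the method of \citet{fieller1954}, we clear the denominator of the ratio.
Put
\[
M=L-r^2I_n,\qquad T=\tr(Y^\top MY).
\]
Then $\hat r^2-r^2=T/(nq\hat\tau)$, so that
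\begin{equation}
\label{eq:ratio}
\frac{\sqrt n(\hat r^2-r^2)}{\sigma_r}=\frac\tau{\hat\tau}\,\frac T{\sqrt{2nv}},
\qquad
\frac{\sqrt n(\hat r^2-r^2)}{\hat\sigma_r}=\frac T{\sqrt{2n\hat v}}.
\end{equation}
All errors will be measured against
\[
F=\|\Sigma_b\|_F^2+\|\Sigma_e\|_F^2+\kappa\ \ge\ (\tr\Sigma_b)^2/q\ \ge\ cq.
\]

\begin{lemma}[Studentization]
\label{lem:stud}
Assume \eqref{eq:A}. Suppose that the $\alpha_j$ have coefficients $O_P(1)$,
that $v\ge cF$ with probability tending to one, and that
\begin{gather}
T/\sqrt{2nv}\Longrightarrow\N(0,1),\label{eq:clt}\\
\|\hS_b-\Sigma_b\|_\circ+\|\hS_y-\Sigma_y\|_\circ=O_P(q/\sqrt n).\label{eq:mat}
\end{gather}
If $\hat\kappa-\kappa=o_P(F)$, then $\hat\sigma_r^2/\sigma_r^2\to_P1$ and
\eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
The bound \eqref{eq:mat} also holds for $\hS_e-\Sigma_e$, and
$\|A\|_\circ$ dominates both $|\tr A|$ and $\|A\|_F$. The trace bound gives
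$\hat\tau/\tau\to_P1$ and $\hat r^2-r^2\to_P0$. Since $q/\sqrt n=o(\sqrt F)$,
the Frobenius bound and Cauchy--Schwarz show that $\|\Sigma_b\|_F^2$,
$\tr(\Sigma_b\Sigma_e)$ and $\|\Sigma_e\|_F^2$ are estimated with error
$o_P(F)$. These three quantities and $\kappa$ lie in $[0,F]$. Hence
$\hat v-v=o_P(F)$ and $\hat v/v\to_P1$. Now apply \eqref{eq:ratio}.
\end{proof}

\subsection{Gaussian and concentration tools}
\label{sec:tools}

We use three standard results.
\begin{enumerate}[(a)]
\item \emph{Berry--Esseen inequality.} If independent centred variables have
variances adding to one, the Kolmogorov distance of their sum from $\N(0,1)$ is
at most $C$ times the sum of their third absolute moments.
\item \emph{Gaussian Poincar\'e inequality}
\citep[Theorem~3.20]{boucheron2013}. If $\zeta\sim\N(0,\Omega)$ and $f$ is a
polynomial, then $\Var f(\zeta)\le\|\Omega\|\,\E\|\nabla f(\zeta)\|^2$.
\item \emph{Norm of a random matrix} \citep[Theorem~5.39]{vershynin2012}. The
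matrix $Z$ of Section~\ref{sec:rd} satisfies $\|Z\|=O_P(\sqrt n+\sqrt p)$.
\end{enumerate}
Only (a) is needed for Theorems~\ref{thm:1} and~\ref{thm:2}. We also use the
conditional Markov inequality: if $\E(V^2\mid X)=O_P(b_n^2)$, then
$V=O_P(b_n)$.

\begin{lemma}[Gaussian quadratic forms]
\label{lem:quad}
Conditionally on a $\sigma$-field, let $\zeta\sim\N(0,\Omega)$ in
$\mathbb R^N$, and let $A$ be a fixed symmetric matrix. Then
$\zeta^\top A\zeta$ has conditional mean $\tr(A\Omega)$ and conditional
variance
\[
s^2=2\tr(A\Omega A\Omega)\le2N\|A\|^2\|\Omega\|^2.
\]
If $\|A\|\|\Omega\|/s\to_P0$, then
$\{\zeta^\top A\zeta-\tr(A\Omega)\}/s\Longrightarrow\N(0,1)$ unconditionally.
\end{lemma}

\begin{proof}
Conditionally, $\zeta^\top A\zeta$ is a sum of independent $\chi_1^2$ variables
weighted by the eigenvalues $\lambda_j$ of $\Omega^{1/2}A\Omega^{1/2}$, and
$|\lambda_j|\le\|A\|\|\Omega\|$. This gives the moments. By (a), the
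conditional Kolmogorov distance is at most
$C\sum_j|\lambda_j|^3/s^3\le C\|A\|\|\Omega\|/s$. It is also at most one, so
its expectation tends to zero.
\end{proof}

In particular, for $h\sim\N(0,I_q)$ and symmetric $A$,
\begin{equation}
\label{eq:probe}
\|A\|_\circ^2=\E(h^\top Ah)^2.
\end{equation}
We use this identity, familiar from randomized trace estimation
\citep{hutchinson1989}, to pass from one response to many. If $A$ is positive
semidefinite, then $\tr A\le\|A\|_\circ\le\sqrt3\tr A$, and independent
$y,y'\sim\N(0,A)$ satisfy
\begin{equation}
\label{eq:mom}
\E\|y\|^4=\|A\|_\circ^2,\qquad
\E\|y\|^{2m}\le C_m(\tr A)^m,\qquad
\E(y^\top y')^4=3\|A^2\|_\circ^2\le9\|A\|_F^4.
\end{equation}
The middle bound is Minkowski's inequality for a weighted sum of $\chi^2_1$
variables. The last follows by conditioning on $y$.

\section{Proof of Theorem~\ref{thm:1}}

\subsection{Expansion of the signal estimate}

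Put $u_i=B^\top x_i$, $k=\min(p,q)$ and $F_y=\|\Sigma_y\|_F^2$, and note that
$(\tr\Sigma_y)^2\le qF_y$. The next lemma places no condition on $B$ or
$\Sigma_e$, so it can also be applied to a single response.

\begin{lemma}[Fixed-effects expansion]
\label{lem:exp}
Let $q\le n$ and $p\le Cn$. There are independent $\N(0,I_q)$ vectors $z_j$,
$k<j\le p$, independent of $(u_i,e_i)_{i\le n}$, such that
\[
n\tr(\hS_b-\Sigma_b)=2U+W+R,\qquad
\E U^2+\E W^2\le CnF_y,\qquad \E R^2\le CqF_y,
\]
where $U=\sum_i(u_i^\top y_i-\tr\Sigma_b)$ and
$W=\sum_{j>k}(z_j^\top\Sigma_yz_j-\tr\Sigma_y)$.
\end{lemma}

\begin{proof}
Both sums have independent centred terms. Their variances are
$n\{2\|\Sigma_b\|_F^2+\tr(\Sigma_b\Sigma_e)\}\le2nF_y$ and $2(p-k)F_y$, which
gives the first bound.

Whitening and rotating the predictors changes neither $L$ nor the $u_i$. We may
therefore assume that $\Sigma_x=I_p$ and that $B$ vanishes below its first $k$
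rows, which form a matrix $B_1$. Split $X=(X_1,X_2)$ after column $k$. Then
$Y=X_1B_1+E$ is independent of $X_2$, and $n(n+1)\tr\hS_b=N_1+N_2$ with
\[
N_1=\|X_1^\top Y\|_F^2-k\|Y\|_F^2,\qquad
N_2=\|X_2^\top Y\|_F^2-(p-k)\|Y\|_F^2.
\]

\proofblock{Predictors with signal.}
Let $\xi_i^\top$ be the rows of $X_1$, and put $d_i=\xi_iy_i^\top-B_1$ and
$\psi_i=(\|\xi_i\|^2-k)\|y_i\|^2$. Then $\E d_i=0$ and
$\E\psi_i=\Cov(\|\xi_i\|^2,\|y_i\|^2)=2\|B_1\|_F^2=2\tr\Sigma_b$. In the
Frobenius inner product, $\sum_i\langle B_1,d_i\rangle=U$. Hence
\[
N_1=\sum_{i\ne j}\langle B_1+d_i,B_1+d_j\rangle+\sum_i\psi_i
=n(n+1)\tr\Sigma_b+2(n-1)U+R_1+R_2,
\]
where $R_1=\sum_{i\ne j}\langle d_i,d_j\rangle$ and
$R_2=\sum_i(\psi_i-\E\psi_i)$. Distinct unordered pairs give uncorrelated terms
of $R_1$. Also, $\langle d_1,d_2\rangle$ arises from
$(\xi_1^\top\xi_2)(y_1^\top y_2)$ by centring in each observation in turn,
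which cannot increase the second moment. Cauchy--Schwarz, \eqref{eq:mom} and
$\E(\|\xi_1\|^2-k)^4\le Ck^2$ now give
\[
\E R_1^2\le2n^2\,\E\{(\xi_1^\top\xi_2)^2(y_1^\top y_2)^2\}\le18n^2kF_y,\qquad
\E R_2^2\le n\,\E\psi_1^2\le CnkqF_y.
\]

\proofblock{Predictors without signal.}
Take a polar decomposition $Y=OS^{1/2}$, where $S=Y^\top Y$ and $O$ is a
measurable function of $Y$ with $O^\top O=I_q$. For $j>k$, let $z_j$ be
$O^\top$ times column $j$ of $X$. Given $(X_1,E)$, these vectors are
independent $\N(0,I_q)$, so they are independent of $(X_1,E)$. Moreover,
\[
N_2=\sum_{j>k}(z_j^\top Sz_j-\tr S)=nW+R_3,
\]
where $R_3$ is the same sum with $S-n\Sigma_y$ in place of $S$. Conditioning on
$Y$,
\[
\E R_3^2=2(p-k)\,\E\|S-n\Sigma_y\|_F^2\le2pn\,\E\|y_1\|^4\le6pnqF_y.
\]
The expansion holds with $R=(R_1+R_2+R_3-4U-W)/(n+1)$, and the bounds above
give $\E R^2\le CqF_y$.
\end{proof}

\subsection{Normal approximation, plug-in variance, and completion}

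\begin{proof}[Proof of Theorem~\ref{thm:1}]
We check Lemma~\ref{lem:stud}. The $\alpha_j$ have bounded coefficients, and
$v\ge cF$ because $\alpha_2(r^2)\ge1$, $\alpha_1(r^2)\ge0$ and
$\alpha_0(r^2)\ge r^4$. Also $F_y\le2F$.

Since $\tr\Sigma_b=r^2\tr\Sigma_y$, Lemma~\ref{lem:exp} gives $T=Q+R$, where
$Q=\sum_i(\phi_i-\E\phi_i)+W$ and
\[
\phi_i=2u_i^\top y_i-r^2\|y_i\|^2
=(2-r^2)\|u_i\|^2+2(1-r^2)u_i^\top e_i-r^2\|e_i\|^2.
\]
The three terms on the right are uncorrelated. Therefore
\begin{align*}
\Var Q&=2n\{(2-r^2)^2\|\Sigma_b\|_F^2+2(1-r^2)^2\tr(\Sigma_b\Sigma_e)
+r^4\|\Sigma_e\|_F^2\}+2(p-k)F_y\\
&=2nv-2kF_y=2nv\{1+o(1)\}.
\end{align*}
Now $Q$ is a centred quadratic form in the Gaussian vector that lists the
$u_i$, $e_i$ and $\Sigma_y^{1/2}z_j$. The matrix of the form has bounded norm,
and the covariance has norm at most $\tr\Sigma_y\le Cq$. The ratio in
Lemma~\ref{lem:quad} is thus $O(q/\sqrt{nq})=o(1)$. As
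$\E R^2=O(qF)=o(nv)$, this proves \eqref{eq:clt}.

For fixed $h\in\mathbb R^q$, the vector $Yh=X(Bh)+Eh$ follows the same model
with one response. Lemma~\ref{lem:exp} with $q=1$ and the variance of a
$\chi_n^2$ variable give
\[
\E\{h^\top(\hS_b-\Sigma_b)h\}^2+\E\{h^\top(\hS_y-\Sigma_y)h\}^2
\le C(h^\top\Sigma_yh)^2/n.
\]
Integrate over $h\sim\N(0,I_q)$. By \eqref{eq:probe}, the left side becomes
$\E\|\hS_b-\Sigma_b\|_\circ^2+\E\|\hS_y-\Sigma_y\|_\circ^2$, and the right side
becomes $C\|\Sigma_y\|_\circ^2/n\le Cq^2/n$. This proves \eqref{eq:mat}.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

The calculations in this section cover both random-effects models. For the
fixed design put $a=1$ and $\Sigma_i=\Sigma_e$. For the random design put
$a=\|X\|_F^2/(n\tr\Sigma)$. Given $X$, the vector $\zeta$ obtained by stacking
the $y_i$ is $\N(0,\Omega)$, and
\[
\Omega=aH\otimes\Sigma_b+\diag(\Sigma_1,\ldots,\Sigma_n),\qquad
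T=\zeta^\top(M\otimes I_q)\zeta.
\]
When $\delta>0$ we have $\tr L=0$ and $\tr(LH)=n$, so $\tr M=-nr^2$ and
$\tr(MH)=n(1-r^2)$. The matrices $M$ and $H$ commute. Cauchy--Schwarz applied
to the eigenvalues of $M$ and $MH$ gives $\alpha_0(r^2)\ge r^4$ and
$\alpha_2(r^2)\ge(1-r^2)^2$. Since $\alpha_1\ge0$, it follows that $v\ge cF$.
Lemma~\ref{lem:quad} and the identity $(1-r^2)\rho^2=r^2\sigma^2$ also give
\begin{align}
\E(T\mid X)&=nq(a-1)r^2\sigma^2+\sum_iL_{ii}\tr(\Sigma_i-\Sigma_e),
\label{eq:mean}\\
\tfrac12\Var(T\mid X)&=a^2n\alpha_2(r^2)\|\Sigma_b\|_F^2
+2a\sum_i(MHM)_{ii}\tr(\Sigma_b\Sigma_i)
+\sum_{i,j}M_{ij}^2\tr(\Sigma_i\Sigma_j).
\label{eq:var}
\end{align}

\begin{lemma}[Random-effects approximation]
\label{lem:re}
Assume \eqref{eq:A}, that $\delta>0$ with probability tending to one, and that
$a+\|H\|+\|L\|=O_P(1)$. Then the $\alpha_j$ have coefficients $O_P(1)$, and the
following hold.
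\begin{enumerate}[(i)]
\item If $\max_i\|\Sigma_i\|^2=o(nq)$, $\E(T\mid X)=o_P(\sqrt{nF})$ and
$\Var(T\mid X)=2nv+o_P(nF)$, then \eqref{eq:clt} holds and
$\hat\tau=a\rho^2+\sigma^2+o_P(1)$.
\item Under \eqref{eq:scalar}, $\max_i\|\Sigma_i\|^2=o(nq)$. If also
$|a-1|+|n^{-1}\sum_iL_{ii}\nu_i|=O_P(n^{-1/2})$, then \eqref{eq:mat} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about the coefficients is immediate from \eqref{eq:alpha}.

(i) We have $\|\Omega\|\le a\|H\|\tr\Sigma_b+\max_i\|\Sigma_i\|=o_P(\sqrt{nq})$,
while $\Var(T\mid X)\ge cnq$ with probability tending to one.
Lemma~\ref{lem:quad} and Slutsky's theorem give \eqref{eq:clt}. Next,
$\hat\tau=\|\zeta\|^2/(nq)$ has conditional mean $a\rho^2+\sigma^2$ and
conditional variance at most $2\|\Omega\|^2/(nq)=o_P(1)$.

(ii) Here $\|\Sigma_i\|\le C\tr\Sigma_e\le Cq=o(\sqrt{nq})$. The conditional
means
\[
\E(\hS_b\mid X)=a\Sigma_b+\Bigl(n^{-1}\sum_iL_{ii}\nu_i\Bigr)\Sigma_e,\qquad
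\E(\hS_y\mid X)=a\Sigma_b+\Sigma_e
\]
differ from $\Sigma_b$ and $\Sigma_y$ by $O_P(q/\sqrt n)$ in $\|\cdot\|_\circ$.
For fixed $h$, the conditional covariance of $Yh$ is
$a(h^\top\Sigma_bh)H+(h^\top\Sigma_eh)\diag(\nu_i)$. So for $A=L$ or $A=I_n$,
Lemma~\ref{lem:quad} gives
\[
\Var(n^{-1}h^\top Y^\top AYh\mid X)
\le2\|A\|^2(a\|H\|+C)^2(h^\top\Sigma_yh)^2/n.
\]
Integrating over $h$ as before shows that $\hS_b$ and $\hS_y$ are within
$O_P(q/\sqrt n)$ of their conditional means.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Here $a=1$, $\nu_i=1$, $\tr L=0$ and $\|H\|+\|L\|\le C$. By \eqref{eq:mean} and
\eqref{eq:var}, $T$ has mean zero and variance exactly $2nv$. Apply
Lemmas~\ref{lem:re} and~\ref{lem:stud}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:3} and~\ref{thm:4}}

\subsection{Design bounds}

Multiplying $X$ by a constant and dividing $B$ by it changes neither the
estimators nor their targets. We may thus assume $\tr\Sigma=p$, so that
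$\|\Sigma\|\le C$. Put $K=XX^\top/p=aH$. For a deterministic array $t$ with one
or two indices in $\{1,\ldots,n\}$, let $|t|$ be the square root of the sum of
its squared entries.

\begin{lemma}[Weighted design sums]
\label{lem:design}
We have $a-1=O_P(n^{-1})$, $\sum_i(K_{ii}-1)^2=O_P(1)$ and
$\|H\|+\|L\|=O_P(1)$, and $\delta\ge c$ with probability tending to one.
Moreover,
\begin{alignat}{2}
\textstyle\sum_it_iL_{ii}&=O_P(|t|/\sqrt n),&&\label{eq:d1}\\
\textstyle\sum_it_i(MHM)_{ii}&=O_P(|t|)&\qquad&\text{if }\textstyle\sum_it_i=0,\label{eq:d2}\\
\textstyle\sum_{i,j}t_{ij}L_{ij}^2&=O_P(|t|/\sqrt n)&&\text{if }\textstyle\sum_{i,j}t_{ij}=0.\label{eq:d3}
\end{alignat}
\end{lemma}

\begin{proof}
Let $z$ be a row of $Z$. Expanding, and using $\E Z_{11}^4\le C$, gives
$\Var(z^\top\Sigma z)\le C\|\Sigma\|_F^2$, $\E(z^\top w)^4\le C\|w\|^4$ for
fixed $w$, and $\E\|z\|^4\le Cp^2$. Hence
\[
\E K_{11}=1,\qquad \Var K_{11}\le\frac Cn,\qquad \E K_{12}^4\le\frac C{n^2},\qquad
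\gamma:=\E K_{12}^2=\frac{\tr\Sigma^2}{p^2}\in\Bigl[\frac1p,\frac Cp\Bigr].
\]
The $K_{ii}$ are i.i.d.\ with average $a$, which proves the first two claims.
Then $\|H\|=O_P(1)$ by (c). The matrix $D=K-aI_n=a\delta L$ satisfies
$\E D_{11}^2\le C/n$.

\proofblock{Sums over pairs.}
For every array $t$,
\begin{equation}
\label{eq:pairs}
\sum_{i,j}t_{ij}(D_{ij}^2-\gamma)=O_P(|t|/\sqrt n).
\end{equation}
Indeed, the diagonal part has expected absolute value at most
$Cn^{-1}\sum_i|t_{ii}|\le C|t|/\sqrt n$. Off the diagonal $D_{ij}=K_{ij}$, so
the terms are centred, and terms with disjoint index pairs are independent.
Each ordered pair meets at most $4n$ ordered pairs. Using
$2|t_{ij}t_{lm}|\le t_{ij}^2+t_{lm}^2$, the off-diagonal part has variance at
most $4n|t|^2\E K_{12}^4\le C|t|^2/n$.

Taking all $t_{ij}=1$ in \eqref{eq:pairs} gives
$a^2\delta=\|D\|_F^2/n=n\gamma+o_P(1)\ge n/p+o_P(1)$. Thus $\delta\ge c$ with
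probability tending to one, and $\|L\|=O_P(1)$. Taking weights with sum zero
removes $\gamma$ and gives \eqref{eq:d3}.

\proofblock{Sums over the diagonal.}
If $V_1,\ldots,V_n$ are exchangeable and $\sum_it_i=0$, then
\[
\E\Bigl(\sum_it_iV_i\Bigr)^2=|t|^2(\E V_1^2-\E V_1V_2)\le2|t|^2\,\E V_1^2.
\]
Permuting the rows of $X$ permutes the diagonals of $D$ and $MHM$, so these
diagonals are exchangeable. The choice $V_i=(MHM)_{ii}/(1+\|MHM\|)$ gives
\eqref{eq:d2}. The choice $V_i=D_{ii}$ gives \eqref{eq:d1}, because $\tr L=0$
allows us to centre $t$ first.
\end{proof}

\subsection{Oracle normal approximation}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We check Lemma~\ref{lem:re}(i). Since
$\sum_i\{\tr(\Sigma_i-\Sigma_e)\}^2\le nq\kappa$, equations \eqref{eq:mean} and
\eqref{eq:d1} give
\[
\E(T\mid X)=O_P(q+\sqrt{q\kappa})=O_P(\sqrt{qF})=o_P(\sqrt{nF}).
\]
For the middle sum in \eqref{eq:var}, take
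$t_i=\tr\{\Sigma_b(\Sigma_i-\Sigma_e)\}$. These weights add to zero, and
$|t|^2\le n\kappa\|\Sigma_b\|_F^2\le nF^2$. By \eqref{eq:d2},
\[
\sum_i(MHM)_{ii}\tr(\Sigma_b\Sigma_i)
=n\alpha_1(r^2)\tr(\Sigma_b\Sigma_e)+O_P(\sqrt nF).
\]
For the last sum, take $t_{ij}=\tr(\Sigma_i\Sigma_j)-\|\Sigma_e\|_F^2$. These
weights add to zero, and $\sum_it_{ii}=n\kappa$. They are the centred values of
$\tr(\Sigma_i\Sigma_j)$, so Cauchy--Schwarz gives
$|t|\le\sum_i\|\Sigma_i\|_F^2\le nF$. Substituting $M=L-r^2I_n$ and using
\eqref{eq:d3} and \eqref{eq:d1},
\begin{align*}
\sum_{i,j}M_{ij}^2\tr(\Sigma_i\Sigma_j)
&=\tr(M^2)\|\Sigma_e\|_F^2+r^4\sum_it_{ii}
+\sum_{i,j}t_{ij}L_{ij}^2-2r^2\sum_it_{ii}L_{ii}\\
&=n\alpha_0(r^2)\|\Sigma_e\|_F^2+nr^4\kappa+O_P(\sqrt nF).
\end{align*}
Replacing $a$ by one in \eqref{eq:var} costs $O_P(F)$. Therefore
$\Var(T\mid X)=2nv+O_P(\sqrt nF)$. Lemma~\ref{lem:re}(i) gives \eqref{eq:clt}
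and $\hat\tau/\tau\to_P1$, and \eqref{eq:ratio} finishes the proof.
\end{proof}

\subsection{Feasible variance estimation}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
By \eqref{eq:d1}, $n^{-1}\sum_iL_{ii}\nu_i=O_P(n^{-1})$. So
Lemma~\ref{lem:re}(ii) gives \eqref{eq:mat} and the extra hypothesis of
Theorem~\ref{thm:3}, whose proof gives \eqref{eq:clt}. By
Lemma~\ref{lem:stud}, it remains to show that $\hat\kappa-\kappa=o_P(F)$.

Given $X$, we have $y_i\sim\N(0,K_{ii}\Sigma_b+\nu_i\Sigma_e)$. The bound
$\sum_i(K_{ii}-1)^2=O_P(1)$ shows that $n^{-1}\sum_iK_{ii}^2$,
$n^{-1}\sum_iK_{ii}\nu_i$ and $b$ all tend to one in probability. Also
$\|\Sigma_b\|_\circ\asymp\|\Sigma_e\|_\circ\asymp q$. By \eqref{eq:mom},
\[
\E(\hat m\mid X)=\frac1n\sum_i\|K_{ii}\Sigma_b+\nu_i\Sigma_e\|_\circ^2
=\|\Sigma_b\|_\circ^2+2\langle\Sigma_b,\Sigma_e\rangle_\circ
+(1+\eta)\|\Sigma_e\|_\circ^2+o_P(q^2).
\]
Both $\|\Omega\|$ and the traces of the row covariances are at most
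$C(\|K\|+1)q=O_P(q)$. Hence (b) and \eqref{eq:mom} give
\[
\Var(\hat m\mid X)\le\|\Omega\|\,\frac{16}{n^2}\sum_i\E(\|y_i\|^6\mid X)
=O_P(q^4/n),
\]
so $\hat m=\E(\hat m\mid X)+o_P(q^2)$. By \eqref{eq:mat}, each inner product in
\eqref{eq:eta} is within $o_P(q^2)$ of its population value. Since
$0\le\eta\le C$, it follows that $\max(\hat\eta,0)-\eta\to_P0$. Finally,
\eqref{eq:mat} gives $\|\hS_e\|_F^2=\|\Sigma_e\|_F^2+o_P(F)$, as in the proof of
Lemma~\ref{lem:stud}. Thus $\hat\kappa-\kappa=o_P(F)$.
\end{proof}

\end{document}
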